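# A generic Torelli theorem for Categorical Enumerative Invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Categorical Enumerative Invariants (CEI) attach complex numbers $F_2,F_3,\ldots$ to a Calabi–Yau threefold with a volume form. We prove that these numbers determine the rational Hodge structure of a general member of any family that is not of Shimura type. Finitely many of them suffice, and they may all be taken of arbitrarily large genus. As part of the proof, we show that the invariants of large genus determine those of low genus, and that the derivatives of their generating series satisfy no algebraic relation beyond the holomorphic anomaly equation.

As an application, the birational invariants of Amorim and Tu determine a general quintic threefold up to isomorphism.

## 1. Introduction

Let $X$ be a simply connected smooth projective Calabi–Yau threefold over $\mathbb C$. Let $\Omega$ be a holomorphic volume form and let $s$ be a splitting of the Hodge filtration. The CEI of Costello [Cos] and Căldăraru–Tu [CT], applied to $D^b(X)$, give numbers
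$$F_g(X,\Omega,s)=\frac1{2g-2}\langle \Omega u\rangle_{g,1}^{\Omega,s},\qquad g\ge 2,$$
homogeneous of degree $2-2g$ in $\Omega$. They are the categorical version of the topological string amplitudes of [BCOV]. When $s$ is the complex conjugate (Blanc–Toën) splitting we write $F_g(X,\Omega)$.

Amorim and Tu [AT] proved that CEI are Morita invariant. They deduced that rational expressions of weight zero, such as $F_2^2/F_3$, are birational invariants of $X$. This raises the question of how much of $X$ these numbers remember.

Shen–Tu [ST] and Tu [Tu] proved that the $F_g$ satisfy the holomorphic anomaly equation and the finite generation property of Yamaguchi–Yau [YY]. These results bound the information in the $F_g$ from above. They do not compute the $F_g$, since the anomaly equation leaves a holomorphic function undetermined in each genus. For the mirror quintic, the boundary conditions of Căldăraru–Fang–Tu [CFT] determine $F_2$ up to two constants.

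In this paper we bound the information from below, without computing any invariant. The outcome is a generic converse to Morita invariance.

### 1.1 Main results

By a *family* we mean a smooth projective morphism $\mathfrak X\to M$ such that

- $M$ is a smooth irreducible quasi-projective variety and the fibers are threefolds as above;
- the Kodaira–Spencer map is an isomorphism at every point.

Thus $\dim M=h^{2,1}$. Countably many families contain all the threefolds under consideration.

A family is of *Shimura type* if its period map is a local isomorphism onto a Hermitian symmetric domain; see Section 2.1 for the precise definition. Rigid threefolds are included in this case. Every other family has Zariski dense monodromy in the symplectic group (Proposition 2.1).

We denote by $\Psi$ the generating function of the CEI of all genera with insertions $\Omega u$ and $H^{2,1}(X)$, see Section 2.3.

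**Theorem 1.1.** *Let $\mathfrak X\to M$ and $\mathfrak X'\to M'$ be families with $\dim M'\le\dim M$, and assume the first is not of Shimura type. Fix $g_0\ge2$. There are an integer $N$ and a nowhere dense closed real analytic subset $\Sigma\subset M$ with the following property.*

*Let $X$ be a fiber over $M\setminus\Sigma$, let $X'$ be any fiber of $\mathfrak X'$, and suppose that for some volume forms*
$$F_g(X,\Omega)=F_g(X',\Omega'),\qquad g_0\le g\le N .$$
*Then:*

1. *There is an isomorphism of Hodge structures $H^3(X,\mathbb Q)\cong H^3(X',\mathbb Q)$ which preserves the cup product up to a rational factor. It extends to an isomorphism of variations of Hodge structure, over an isomorphism of Kuranishi spaces.*
2. *A complex multiple of this isomorphism identifies the generating functions $\Psi$ of $(X,\Omega)$ and $(X',\Omega')$. In particular, the corresponding CEI agree in every genus $g\geq0$.*

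Together with a theorem of Voisin [Voi], this gives the following.

**Corollary 1.2.** *There is an integer $N$ such that a general smooth quintic threefold $X$ is isomorphic to every smooth quintic with the same point*
$$[F_2:F_3:\cdots:F_N]\in\mathbb P(2,4,\ldots,2N-2).$$
*Moreover, every rational function on the moduli space of quintics agrees, at general points, with a rational expression of weight zero in $F_2,\ldots,F_N$.*

Mirror symmetry uses holomorphic potentials $F_g^{L}$ instead. They are defined by a flat Lagrangian complement $L$ to $F^2H^3$, over an open subset of the space $\widetilde M$ of pairs $(X,\Omega)$. For these no genericity is needed.

**Theorem 1.3.** *Consider two families, the first not of Shimura type. Let $L,L'$ be flat Lagrangian complements to $F^2$ over simply connected domains $U\subset\widetilde M$ and $U'\subset\widetilde M'$. Let $j:U\to U'$ be any biholomorphism such that $F_g^{L'}\circ j=F_g^L$ for all sufficiently large $g$.*

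*Then $j$ is induced by a linear symplectic transformation of the periods which carries $L$ to $L'$. The potentials agree in all genera $g\geq 0$, up to an additive constant in genus one.*

Our last result concerns the variety $\mathcal N$ of triples $(X,\Omega,L)$, on which the $F_g$ are regular functions. In the local coordinates $(z,S)$ of Section 2.2, the anomaly equation expresses the $S$-derivatives of $\mathcal F=\sum_{g\ge2}\hbar^{g-1}F_g$ through its $z$-derivatives.

**Theorem 1.4.** *Assume the family is not of Shimura type, and put $h=h^{2,1}$.*

1. *For every $g_0\geq 2$, the field $\mathbb C(\mathcal N)$ is a finite extension of $\mathbb C(F_g: g\ge g_0)$. The latter therefore has transcendence degree $(h+1)(h+4)/2$.*
2. *On any connected open subset of a chart, the series $\partial_z^\alpha\mathcal F$, $|\alpha|\ge1$, are algebraically independent over the field generated by $\hbar$ and the meromorphic functions.*

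These results have limits. We prove nothing about families of Shimura type, and we determine neither $N$ nor $\Sigma$. In general we recover the Hodge structure and not the derived category. To recover $X$ itself one needs a Hodge-theoretic Torelli theorem, as in Corollary 1.2.

### 1.2 Strategy of the proof

Following Witten [Wit] and Aganagic–Bouchard–Klemm [ABK], we regard the anomaly equation as a heat equation for $Z=\exp\mathcal F$. The symbols of the heat operators cut out a subvariety $\mathcal V$ of the cotangent bundle of $\mathcal N$. The periods can be reconstructed from $\mathcal V$ by symplectic reduction. The main step is to show that $\mathcal V$ is determined by the functions $F_g$ alone. More precisely, the symbol of *every* operator annihilating $Z$ vanishes on $\mathcal V$.

To prove this we let $L$ become non-transverse to $F^2$. There $Z$ is a combination of two Airy series. Their ratio is transcendental, so any equation satisfied by $Z$ has a second, exponential solution. Its exponent is governed by a second point where the affine space $\Omega+L$ meets the period cone. The period cone is Zariski dense in $H^3$, and this forces the symbol to vanish on all of $\mathcal V$.

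The Airy function was found in a scaling limit of the anomaly equation by Alim–Yau–Zhou [AYZ]. Exponential solutions of that equation were studied in [CESV]. We need the Airy expansion to all orders, and we obtain it by the method of Chester–Friedman–Ursell [CFU]. The passage from a local statement to a generic one follows the pattern of variational Torelli theorems [CDT].

### 1.3 Organization of the paper

Section 2 collects what we need about periods and CEI. Section 3 derives the heat equation and defines $\mathcal V$. Section 4 contains the main step and the proof of Theorem 1.4. Theorem 1.1 is proved in Section 5. Theorem 1.3 and Corollary 1.2 are proved in Section 6.

### 1.4 Conventions and Notations

We put $m=h^{2,1}+1$ and $H=H^3(X,\mathbb C)\cong\mathbb C^{2m}$. Nearby fibers are identified by the Gauss–Manin connection. The symplectic form $Q$ on $H$ is the cup product multiplied by a universal non-zero constant, fixed by Theorem 2.4. Objects attached to a second family carry a prime. A property holds at a *general* point of $M$ if it holds outside a nowhere dense closed real analytic subset.

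## 2. B-model invariants

### 2.1 Periods and monodromy

The space $\widetilde M$ is a $\mathbb C^*$-bundle over $M$. Locally, $(X,\Omega)\mapsto[\Omega]$ embeds it in $H$ as a conic Lagrangian submanifold $\mathcal L$, the *period cone* [BG]. We have
$$F^3=\mathbb C\Omega,\qquad F^2=T_\Omega\mathcal L,\qquad F^1=\Omega^\perp. \tag{1}$$

Let $G\subset Sp(H)$ be the identity component of the Zariski closure of the monodromy group. By results of Deligne and André, $G$ is semisimple and the lifted period map takes values in one orbit $\mathcal D$ of $G(\mathbb R)^+$. Moreover, $\mathcal D$ is open in a closed $G$-orbit $\check{\mathcal D}$ of the flag variety; see [And] and [GGK, Chapter III].

We say the family is of *Shimura type* if $\dim\mathcal D=\dim M$. In that case all tangent vectors to $\mathcal D$ are horizontal, so $\mathcal D$ is Hermitian symmetric. These are the variations studied by Friedman–Laza [FL].

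The use of quadrics in the next proof is borrowed from the theory of Legendrian varieties [Buc].

**Proposition 2.1.** *If the family is not of Shimura type, then $G=Sp(H)$.*

*Proof.* The orbit $G[\Omega]\subset\mathbb P(H)$ is the image of $\check{\mathcal D}$, so it is closed. Let $C\subset H\setminus0$ be the cone over it. It contains $\mathcal L$ and is homogeneous under $G\times\mathbb C^*$, so it is coisotropic.

If $\dim C=m$, then $F^2=T_\Omega C$. By (1), the stabilizer of $[\Omega]$ then fixes the Hodge flag, and $\dim\check{\mathcal D}=m-1$. This is the Shimura case. Hence $\dim C>m$.

Since its orbit is closed, $\Omega$ is a highest weight vector, and the span $E$ of $C$ is an irreducible $G$-module. It has dimension greater than $m$, so $Q|_E$ is non-zero and thus non-degenerate. As $E^\perp\subset F^2\subset E$, we get $E=H$.

Let $\mathfrak a\subset\mathfrak{sp}(H)$ be the Lie algebra of the stabilizer of $C$. It acts irreducibly, so it is semisimple. Also $\Omega$ is a highest weight vector for $\mathfrak a$, and $T_\Omega C=\mathfrak a\Omega$.

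Identify $\mathfrak{sp}(H)$ with the quadratic forms on $H$, and let $\mathfrak q$ consist of those vanishing on $C$. By Kostant's theorem [Lic], $\mathfrak q$ generates the ideal of $C$. Hence $\mathfrak qh=(T_hC)^\perp\subset T_hC$ for all $h\in C$. It follows that $\mathfrak q$ is an ideal of $\mathfrak a$. Write $\mathfrak a=\mathfrak q\oplus\mathfrak r$.

Suppose $\mathfrak q\ne0$. Then the highest weight is non-zero on $\mathfrak q$, so some $A\in\mathfrak q$ satisfies $A\Omega=\Omega$. This $A$ is the identity on $\mathfrak r\Omega$, which is therefore isotropic. Then $T_\Omega C=(T_\Omega C)^\perp+\mathfrak r\Omega$ is isotropic, contradicting $\dim C>m$.

So $\mathfrak q=0$. Then the squares of the elements of $C$ span $\operatorname{Sym}^2H\cong\mathfrak{sp}(H)$. This $G$-module is thus generated by the highest weight vector $\Omega^2$, so it is irreducible. It contains $\operatorname{Lie}G\neq0$, and so equals it. ∎

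**Lemma 2.2.** *If $G=Sp(H)$, every non-empty open subset of $\mathcal L$ is Zariski dense in $H$.*

*Proof.* A polynomial vanishing on such a subset vanishes on its analytic continuation. It therefore vanishes on a monodromy orbit, and hence on $G\Omega=H\setminus0$. ∎

### 2.2 Polarizations

A splitting $s$ amounts to a complement $T$ of $F^3$ in $F^2$, together with a Lagrangian complement $L$ of $F^2$ in $H$. The Blanc–Toën splitting has $L=\overline{F^2}$ [Tu, Lemma 2.4].

Let $\mathcal N\to\widetilde M$ be the bundle of Lagrangian complements to $F^2$. It is a smooth irreducible variety of dimension $m(m+3)/2$.

A *chart* consists of linear coordinates $(x,p)$ on $H$ with $Q=\sum dp_i\wedge dx_i$, and an open set $U\subset\widetilde M$ that $x$ identifies with a ball. Over $U$ we have
$$\mathcal L=\{\Omega(x)=(x,f_x(x))\}$$
for a holomorphic function $f$, the prepotential. Here $f_x$ and $f_{xx}$ denote its gradient and Hessian.

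For a symmetric matrix $S$ put $L_S=\{(-Sw,w):w\in\mathbb C^m\}$. This Lagrangian is transverse to $F^2$ exactly when $\det(1+Sf_{xx})\ne0$. The pairs $(x,S)$ with this property form an open subset $\mathcal N_U\subset\mathcal N$. Every point of $\mathcal N$ has $S=0$ in some chart. Setting
$$z=x+Sf_x(x),$$
we get a second system of local coordinates $(z,S)$ on $\mathcal N_U$.

**Lemma 2.3.** *Assume $G=Sp(H)$, and let $B\subsetneq\mathcal N$ be Zariski closed. Then the preimage of $B$ under any local flat section of $\mathcal N\to\widetilde M$ is nowhere dense. The same holds for the real analytic section $\overline{F^2}$.*

*Proof.* Let $\widehat M$ be the universal cover of $\widetilde M$, with deck group $\Gamma$. Let $LG$ be the Lagrangian Grassmannian of $H$. The closure of $B$ in the Lagrangian Grassmann bundle pulls back to a $\Gamma$-invariant closed analytic subset $\widehat B\subsetneq\widehat M\times LG$.

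We claim that $\widehat B$ contains no slice $\widehat M\times\{L\}$. Otherwise each fiber of $\widehat B\to\widehat M$ would contain $\Gamma L$. These fibers are algebraic and $\Gamma L$ is Zariski dense, so $\widehat B$ would be everything. The first assertion follows by analytic continuation.

For the second, consider the holomorphic map
$$\widehat M\times\overline{\widehat M}\to\widehat M\times LG,\qquad(a,b)\mapsto(a,\overline{F^2_b}).$$
The diagonal is totally real of maximal dimension. If the preimage of $\widehat B$ contained an open subset of the diagonal, it would be the whole product. Then $\widehat B$ would contain a slice. ∎

### 2.3 Properties of CEI

Tu assembles the CEI with insertions $\Omega u$ and $H^{2,1}$ into a formal function on $F^2=\mathbb C\Omega\oplus T$,
$$\Psi(y)=\exp\sum_{2g-2+k>0}\hbar^{g-1}F_{g,k}(y),$$
see [Tu, (16), (17), (26)]. Here $F_{g,k}$ is homogeneous of degree $k$ and $F_{g,0}=F_g$. The genus one part includes a universal correction term. We take $y$ to be the negative of the insertion.

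The following theorem is all that we use about CEI.

**Theorem 2.4** (Shen–Tu, Tu). *The function $\Psi$ depends on the splitting only through $L$. Moreover:*

1. *For $g\ge2$, $F_g$ is a regular function on $\mathcal N$.*
2. *In a chart, put $f_g(x)=F_g(x,L_0)$ for $g\geq2$. There is a holomorphic function $f_1$ on $U$ such that*
$$\Psi_{x,L_0}(y)=\exp\Big(\hbar^{-1}f_{\ge3}(x;y)+f_1(x+y)-f_1(x)+\sum_{g\ge2}\hbar^{g-1}f_g(x+y)\Big).$$
*Here $f_{\geq3}(x;y)$ is the part of degree at least three in the Taylor series of $f(x+y)$.*
3. *With $\Pi=(1+Sf_{xx})^{-1}S$, we have*
$$\Psi_{x,L_S}=\exp\big(-\tfrac\hbar2\,\Pi(\partial_y,\partial_y)\big)\Psi_{x,L_0}.$$

Part (1) comes from the construction of CEI in algebraic families; see [ST, Section 7.1] and [Tu, Section 5]. Part (2) combines the divisor and dilaton equations with the computation of the genus zero three-point function. It is the flatness statement of [Tu, Theorem 1.2], written in a flat frame; compare [Tu, (22)].

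Part (3) is the anomaly equation in integrated form [Tu, (20) and Theorem 1.3]. It says that $\Psi_{x,L_0}$ and $\Psi_{x,L_S}$ correspond under the canonical isomorphism of the two Fock modules. Parts (2) and (3) together are the Feynman rule of [BCOV, ABK].

## 3. From the anomaly equation to symbols

In this section the family is arbitrary and a chart is fixed. We put
$$Z=\Psi(0)=\exp\sum_{g\ge2}\hbar^{g-1}F_g .$$
Let $K$ be the fraction field of $\mathcal O(U)[S]$. By Theorem 2.4, $Z\in K[[\hbar]]$. Partial derivatives on $\mathcal N_U$ will always refer to the coordinates $(z,S)$. They preserve $K$.

### 3.1 The heat equation

Let $\varphi$ be holomorphic, with a non-degenerate critical point $x_0$ and Hessian $E$. Let $a$ be a power series in $\hbar$ with holomorphic coefficients. The formal stationary phase integral is
$$\int_{x_0}e^{\varphi/\hbar}a\,dx:=\frac{e^{\varphi(x_0)/\hbar}}{\sqrt{\det E}}\;\exp\big(-\tfrac\hbar2E^{-1}(\partial_y,\partial_y)\big)\Big(e^{\varphi_{\ge3}(x_0;y)/\hbar}a(x_0+y)\Big)\Big|_{y=0}.$$
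We use three standard properties of this expression:

- it is invariant under changes of coordinates, up to the sign of the square root;
- it may be differentiated in parameters under the integral sign;
- it vanishes when $a=b\,\partial_i\varphi+\hbar\,\partial_ib$ for some $b$.

For invertible $S$, set
$$\varphi(x;z,S)=f(x)+\tfrac12(x-z)^tS^{-1}(x-z),\qquad a=\exp\sum_{g\ge1}\hbar^{g-1}f_g .$$
The critical points of $\varphi$ are the solutions of $z=x+Sf_x(x)$, and the inverse Hessian is $\Pi$. Write $p=f_x(x)$. The critical value is $W=f+\frac12p^tSp$, and
$$dW=p^tdz-\tfrac12p^tdS\,p. \tag{2}$$
Put $F_1=f_1-\frac12\log\det(1+Sf_{xx})$. Parts (2) and (3) of Theorem 2.4 give
$$\Theta:=e^{W/\hbar+F_1}Z=(\det S)^{-1/2}\int_xe^{\varphi/\hbar}a\,dx. \tag{3}$$

For $v\in\mathbb C^m$, let $\partial_v$ be the $z$-derivative in the direction $v$. Let $\partial_{vv}$ be the $S$-derivative in the direction $vv^t$. Direct differentiation shows that $\partial_{vv}+\frac\hbar2\partial_v^2$ annihilates $(\det S)^{-1/2}e^{\varphi/\hbar}$. Therefore
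$$\big(\partial_{vv}+\tfrac\hbar2\partial_v^2\big)\Theta=0. \tag{4}$$
By continuity this also holds where $S$ is singular.

### 3.2 The variety $\mathcal V$

**Definition 3.1.** *A differential operator of finite order is* admissible *if it has the form $P=\sum_{|\alpha|\le j}c_{j\alpha}\hbar^j\partial^\alpha$. Its* symbol *is the function $\sigma(P)(\theta)=\sum_{|\alpha|=j}c_{j\alpha}\theta^\alpha$ on the cotangent bundle.*

These notions are independent of coordinates. For $u=u_0+\hbar u_1+\cdots$ we have
$$P(e^{A/\hbar}u)=e^{A/\hbar}\big(\sigma(P)(dA)\,u_0+O(\hbar)\big). \tag{5}$$
A non-zero operator of finite order with coefficients in $K((\hbar))$ becomes admissible, with non-zero symbol, after multiplication by a suitable power of $\hbar$.

For $w\in\mathbb C^m$ define a covector at $(x,S)$ by
$$\begin{aligned}\theta_w&=w^tdz-\tfrac12\big((p+w)^tdS\,(p+w)-p^tdS\,p\big)\\&=w^t(1+Sf_{xx})\,dx-\tfrac12w^tdS\,w.\end{aligned} \tag{6}$$
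Let $\mathcal V\subset T^*\mathcal N_U$ be the set of all $\theta_w$. The second expression shows that each fiber of $\mathcal V$ is linearly isomorphic to $\{(w,ww^t)\}$. In particular it spans the cotangent space.

**Lemma 3.2.** *There are admissible operators $P_v$, polynomial in $\hbar$, such that $P_vZ=0$ and $\mathcal V$ is the common zero set of their symbols.*

*Proof.* Take
$$P_v=e^{-W/\hbar-F_1}\big(\hbar\partial_{vv}+\tfrac{\hbar^2}2\partial_v^2\big)e^{W/\hbar+F_1}.$$
Its symbol at $\theta$ is $(\theta+dW)(\partial_{vv})+\frac12(\theta+dW)(\partial_v)^2$. This vanishes for all $v$ exactly when $\theta+dW=\tilde p^{\,t}dz-\frac12\tilde p^{\,t}dS\,\tilde p$ for some vector $\tilde p$. By (2), this means $\theta=\theta_{\tilde p-p}$. ∎

Let $\mathbb L\to\mathcal N_U$ be the tautological bundle, with fiber $L_S$ and fiber coordinate $w$. Formula (6) defines a one-form $\theta$ on $\mathbb L$. Consider the map
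$$e:\mathbb L\to H,\qquad e(x,S,w)=\Omega(x)+(-Sw,w).$$
It is a submersion because $F^2\oplus L_S=H$.

**Lemma 3.3.** *We have $d\theta=e^*Q$.*

*Proof.* Expanding both sides gives
$$(f_x+w)^td(x-Sw)-\theta=d\big(f-f_x^tSw-\tfrac12w^tSw\big).$$
Now apply $d$. ∎

## 4. Differential equations satisfied by CEI

Throughout this section $G=Sp(H)$, and a chart is fixed.

### 4.1 Folds

By Lemma 2.2, $f$ is not a polynomial of degree at most two. So we can choose $x_*\in U$ and $v\in\mathbb C^m$ with
$$f_{xx}(x_*)v\neq0,\qquad f_{xxx}(x_*)(v,v,v)\ne0 .$$
Consider the affine space of symmetric matrices $C$ with $Cv=-f_{xx}(x_*)v$. The condition that $C$ is invertible is non-empty and Zariski open there. So is the condition that $f_{xx}(x_*)+C$ has corank one. Choose $C$ satisfying both, and put
$$S_*=C^{-1},\qquad z_*=x_*+S_*f_x(x_*).$$

Then $\varphi(\,\cdot\,;z_*,S_*)$ has an $A_2$ singularity at $x_*$. By the versality theorem [AGV], there are local coordinates $u_1,\ldots,u_m$, depending holomorphically on $(z,S)$, in which
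$$\varphi=c(z,S)+\tfrac13u_1^3-\zeta(z,S)\,u_1+\tfrac12(u_2^2+\cdots+u_m^2).$$

The critical scheme $\{z=x+Sf_x(x)\}$ is smooth, with coordinates $(x,S)$. In the new coordinates it is $\{u_1^2=\zeta,\ u_2=\cdots=u_m=0\}$. Hence $d\zeta\ne0$ at $(z_*,S_*)$.

Complete $\zeta$ to local coordinates $(\zeta,r)$ on the space of $(z,S)$, centered at $(z_*,S_*)$. Let $t$ be the restriction of $u_1$ to the critical scheme. Then $(t,r)$ are local coordinates on the space of $(x,S)$. We have $\zeta=t^2$, and $\mathcal N_U$ is the locus $t\ne0$.

Given a point $(x_0,S)=(t,r)$ with $t\neq0$, let $(x_1,S)=(-t,r)$ be its *partner*. The points $x_0\neq x_1$ are the two critical points of the same function $\varphi$. The difference of the critical values is $A=\frac43t^3$. By (2) and (6),
$$dA=\theta_w,\qquad w=f_x(x_1)-f_x(x_0). \tag{7}$$

**Lemma 4.1.** *Let $\sigma\in K[w]$. If $\sigma$ vanishes under the substitution $w=f_x(x_1)-f_x(x_0)$, then $\sigma=0$.*

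*Proof.* We may assume $\sigma\in\mathcal O(U)[S,w]$. Let $\mathcal W$ be the set of all triples $(x_0,x_1,S)$, with $x_0,x_1\in U$, such that
$$w:=f_x(x_1)-f_x(x_0)\ne0,\qquad x_1-x_0=-Sw .$$
For $w\neq0$ the linear map $S\mapsto Sw$ is onto. So $\mathcal W$ is an affine bundle over the complement of a proper analytic subset of $U\times U$. It is a connected manifold of dimension $m+m(m+1)/2=\dim\mathcal N$.

The partner construction gives an immersion $(x_0,S)\mapsto(x_0,x_1,S)$ from an open subset of $\mathcal N_U$ to $\mathcal W$. Its image is open. Hence $\sigma(x_0,S,w)$ vanishes on all of $\mathcal W$.

Now fix $x_0$. The morphism $(S,w)\mapsto(-Sw,w)\in H$ is smooth on $\{w\ne0\}$, so it is open. The image of
$$\{(S,w): w\ne0,\ \sigma(x_0,S,w)\ne0\}$$
is therefore Zariski open in $H$. By the previous paragraph, it contains no vector $\Omega(x_1)-\Omega(x_0)$. These vectors are Zariski dense by Lemma 2.2, so the image is empty. ∎

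### 4.2 The Airy expansion

Define $I_0,I_1\in1+\eta\,\mathbb Q[[\eta]]$ by
$$Y_j^\pm:=\int_{\pm t}e^{(u^3/3-t^2u)/\hbar}u^j\,du=(\pm2t)^{-1/2}e^{\mp2t^3/3\hbar}(\pm t)^jI_j(\pm\eta),\qquad\eta=\hbar/t^3 .$$
For either sign we have
$$\hbar\,\partial_\zeta Y_0=-Y_1,\qquad\hbar\,\partial_\zeta Y_1=-\zeta Y_0. \tag{8}$$

**Lemma 4.2.** *The series $I_1/I_0$ is transcendental over $\mathbb C(\eta)$.*

*Proof.* By (8), $\rho=Y_1^+/Y_0^+$ satisfies $\hbar\,\partial_\zeta\rho=\rho^2-\zeta$. Write
$$\rho=tI_1/I_0=t\Big(1+\sum_{k\ge1}(-1)^{k-1}d_k\eta^k\Big).$$
Comparing coefficients gives $d_1=\frac14$ and
$$2d_{k+1}=\tfrac{3k-1}2d_k+\sum_{i=1}^kd_id_{k+1-i}.$$
So $d_k>0$ and $d_{k+1}\ge\frac{3k-1}4d_k$. The series diverges, whereas an algebraic power series converges. ∎

Let $\mathcal O=\mathbb C\{t,r\}$ and $\mathcal B=\mathcal O[[\hbar]][t^{-1},\hbar^{-1}]$. The pole order in $t$ of an element of $\mathcal B$ is bounded independently of the power of $\hbar$. Put
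$$y^+=\big(I_0(\eta),\,tI_1(\eta)\big),\qquad y^-=e^{A/\hbar}\big(I_0(-\eta),\,-tI_1(-\eta)\big).$$
Up to constants, these are $(2t)^{1/2}e^{2t^3/3\hbar}Y^\pm$. By (8), both satisfy the same linear system with coefficients in $\mathcal B$:
$$\partial_ry=0,\qquad\partial_\zeta y=\Big(\frac1{4t^2}+\frac t\hbar\Big)y-\frac1\hbar\begin{pmatrix}0&1\\t^2&0\end{pmatrix}y. \tag{9}$$

**Lemma 4.3.** *There is $\mathbf a\in\mathcal O[[\hbar]]^2$ with $Z=\mathbf a\cdot y^+$. Moreover, $Z^-:=\mathbf a\cdot y^-$ has the form $e^{A/\hbar}(u_0+\hbar u_1+\cdots)$ with $u_0\ne0$.*

*Proof.* In (3), write $a\,dx=\tilde a\,du$. Every holomorphic germ in $(u,z,S)$ can be written as
$$\alpha+\beta u_1+\sum_ib_i\,\partial_{u_i}\varphi,$$
with $\alpha,\beta$ independent of $u$. Under the integral, the last term may be replaced by $-\hbar\sum_i\partial_{u_i}b_i$.

Repeating this order by order in $\hbar$, we replace $\tilde a$ by $\alpha+\beta u_1$. Now $\alpha=\sum\alpha_k\hbar^k$ and $\beta=\sum\beta_k\hbar^k$ have coefficients holomorphic at $(z_*,S_*)$. The function $\alpha_0+\beta_0t$ is the value of $\tilde a|_{\hbar=0}$ at the critical point, so it is a unit of $\mathcal O$.

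The integral over $u_2,\ldots,u_m$ is now equal to one. Since $Z$ is the integral in (3) divided by its leading term,
$$Z=\frac{\alpha I_0(\eta)+\beta\,tI_1(\eta)}{\alpha_0+\beta_0t}.$$
This defines $\mathbf a$, and $u_0=(\alpha_0-\beta_0t)/(\alpha_0+\beta_0t)$ is a unit. ∎

### 4.3 The symbols of the equations

For a differential polynomial $\mathsf P$ in one unknown, its *linearization* at $Z$ is the linear operator $u\mapsto\frac d{d\mu}\mathsf P(Z+\mu u)|_{\mu=0}$.

**Proposition 4.4.** *Let $\mathsf P$ be a homogeneous differential polynomial with coefficients in $K[\hbar]$, such that $\mathsf P(Z)=0$. Let $P$ be an admissible operator obtained by multiplying its linearization by a power of $\hbar$. Then $\sigma(P)$ vanishes on $\mathcal V$.*

*Proof.* After clearing denominators, the coefficients of $\mathsf P$ lie in $\mathcal O[\hbar]$. By Lemma 4.3 and (9), for every multi-index $\gamma$ there is $\mathbf a_\gamma\in\mathcal B^2$ with
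$$\partial^\gamma Z=\mathbf a_\gamma\cdot y^+,\qquad\partial^\gamma Z^-=\mathbf a_\gamma\cdot y^- .$$
Hence there is a binary form $\mathbf b(y)=\sum_ib_i\,y_0^{d-i}y_1^i$ over $\mathcal B$ such that
$$\mathsf P(Z+\mu Z^-)=\mathbf b(y^++\mu y^-).$$

Setting $\mu=0$ gives $\sum_ib_it^i(I_1/I_0)^i=0$. Give $t$ weight one and $\hbar$ weight three, so that $\eta$ has weight zero. Take the coefficient of a monomial in $r$, and then the part of weight $k$. By the definition of $\mathcal B$, the corresponding part of $b_it^i$ is a finite sum, so it lies in $t^k\,\mathbb C[\eta^{\pm1}]$. By Lemma 4.2 all these parts vanish. Thus $\mathbf b=0$.

It follows that $\mathsf P(Z+\mu Z^-)=0$ for all $\mu$, and so $PZ^-=0$. By (5) and Lemma 4.3, $\sigma(P)(dA)=0$. By (7), Lemma 4.1 applies to the polynomial $\sigma(P)(\theta_w)\in K[w]$, which is therefore zero. ∎

We also need equations with arbitrary local coefficients. Let $\mathcal M$ be the field of meromorphic functions on a connected open subset of $\mathcal N_U$. It contains $K$.

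**Lemma 4.5.** *Let $\mathsf P$ be a differential polynomial over $\mathcal M[\hbar]$ with $\mathsf P(Z)=0$. Then $\mathsf P$ is an $\mathcal M$-linear combination of differential polynomials over $K[\hbar]$ which vanish at $Z$. These may be chosen to involve only those monomials, in $\hbar$ and the derivatives of the unknown, that occur in $\mathsf P$.*

*Proof.* Expand $\mathsf P(Z)=0$ in $\hbar$. We get a homogeneous linear system for the finitely many coefficients of $\mathsf P$. Its entries lie in $K$, so its solution space has a basis defined over $K$. ∎

**Corollary 4.6.** *Let $P$ be an admissible operator over $\mathcal M[\hbar]$ with $PZ=0$. Then $\sigma(P)$ vanishes on $\mathcal V$.*

*Proof.* Apply Lemma 4.5, and then Proposition 4.4 in degree one. ∎

*Proof of Theorem 1.4.* (1) Suppose the extension is not finite. Since it is finitely generated, it is not algebraic. Then a non-zero rational vector field $\xi$ annihilates $F_g$ for all $g\ge g_0$. The admissible operator
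$$\hbar\xi-\sum_{2\le g<g_0}\hbar^g\,\xi(F_g)$$
annihilates $Z$, and its symbol is $\theta\mapsto\theta(\xi)$. The fibers of $\mathcal V$ span the cotangent spaces, so Corollary 4.6 gives $\xi=0$, a contradiction.

(2) The series $\partial_z^\alpha\mathcal F$ and $\partial_z^\alpha Z/Z$, for $|\alpha|\geq1$, are related by a triangular polynomial substitution. An algebraic relation therefore gives a non-zero homogeneous differential polynomial $\mathsf P$, involving only $z$-derivatives, with $\mathsf P(Z)=0$. By Lemma 4.5 we may take its coefficients in $K[\hbar]$.

Choose such a $\mathsf P$ of minimal degree. Then some partial derivative of $\mathsf P$ does not vanish at $Z$, so its linearization is non-zero. Multiply the linearization by a power of $\hbar$ to obtain an admissible $P$ with $\sigma(P)\ne0$.

This symbol involves only the $dz$-components of a covector. For $\theta_w$ these components are $w$, which is arbitrary. So $\sigma(P)$ does not vanish on $\mathcal V$, contradicting Proposition 4.4. ∎

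## 5. The Torelli theorem

In this section we consider two families, the first of which is not of Shimura type. We fix $g_0\ge2$.

### 5.1 Local reconstruction

**Proposition 5.1.** *Let $\phi:(\mathcal N,q)\to(\mathcal N',q')$ be a germ of biholomorphism with $F'_g\circ\phi=F_g$ for all $g\ge g_0$. Then there is a unique linear symplectic isomorphism $\psi:H\to H'$ such that, near $q$,*
$$\phi(\Omega,L)=(\psi\Omega,\psi L).$$
*It is an isomorphism of complex variations of Hodge structure. Moreover, $\Psi_q=\Psi'_{q'}\circ\psi$.*

*Proof.* Choose charts at $q$ and $q'$. Since the dimensions agree, $m=m'$.

**Step 1: lifting $\phi$ to the tautological bundles.** We have $Z'\circ\phi=e^\epsilon Z$, where $\epsilon$ is a polynomial in $\hbar$ with holomorphic coefficients. Let $P'_v$ be the operators of Lemma 3.2 for the second family. The operators $e^{-\epsilon}(\phi^*P'_v)e^\epsilon$ annihilate $Z$. They are admissible and polynomial in $\hbar$, and they have the same symbols as $\phi^*P'_v$. Corollary 4.6 gives $\mathcal V\subset\phi^*\mathcal V'$.

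Thus at each point, for each $w$, there is a unique $w'$ with $\theta_w=\phi^*\theta'_{w'}$. By (6), both $w'$ and $w'w'^t$ are linear functions of this covector. So both are polynomials of degree at most two in $w$. It follows that $w'$ has degree at most one.

The map $w\mapsto w'$ is injective and fixes $0$, so it is a linear isomorphism. We obtain a holomorphic isomorphism of vector bundles $\tilde\phi:\mathbb L\to\mathbb L'$ over $\phi$, with $\tilde\phi^*\theta'=\theta$.

**Step 2: descending to $H$.** By Lemma 3.3, the kernel of $d\theta$ is the tangent bundle to the fibers of $e$, and likewise for $e'$. Hence near the point $(q,0)\in\mathbb L$ we have
$$e'\circ\tilde\phi=\psi\circ e$$
for a germ of symplectomorphism $\psi:H\to H'$. Restricting to the zero section shows that $\psi(\mathcal L)=\mathcal L'$.

**Step 3: linearity.** Write $q=(\Omega_q,L_q)$. Let $h\in H$ be close to $\Omega_q$, and let $L$ be a Lagrangian close to $L_q$. By transversality, $h=\Omega+y$ with $\Omega\in\mathcal L$ close to $\Omega_q$ and $y\in L$ small. Since $\tilde\phi$ is linear on fibers, $\psi$ is affine along $\Omega+L$ near $h$.

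So the second derivative of $\psi$ satisfies $D^2\psi_h(y,y)=0$ for all $y\in L$. As $L$ varies, these vectors fill an open subset of $H$. Hence $D^2\psi=0$, and $\psi=\psi_0+c$ is affine.

For $h\in\mathcal L$, both $\psi h$ and $\psi_0h$ lie in the Lagrangian $T_{\psi h}\mathcal L'$, because both period cones are conic. Hence $Q'(c,\psi_0h)=0$. The vectors $h$ span $H$ by Lemma 2.2, so $c=0$.

The formula for $\phi$ follows. Uniqueness follows from Lemma 2.2, and $\psi$ preserves the Hodge filtrations by (1).

**Step 4: low genus.** Choose a chart in which $q$ has $S=0$, and use its image under $\psi$ as the chart at $q'$. Then $\phi$ is the identity in coordinates, and we may take the two prepotentials to be equal. So $\Theta'=e^\delta\Theta$, where
$$\delta=\sum_{1\le g<g_0}\hbar^{g-1}(F'_g-F_g).$$
Both $\Theta$ and $\Theta'$ satisfy (4). Therefore
$$\partial_{vv}\delta+\tfrac\hbar2\big(\partial_v^2\delta+(\partial_v\delta)^2\big)+\hbar\,\partial_v\delta\cdot\partial_v\log\Theta=0 .$$
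If $\partial_v\delta\ne0$ for some $v$, then $\partial_v\mathcal F\in\mathcal M(\hbar)$. This contradicts Theorem 1.4(2). So $\partial_v\delta=0$ for all $v$, and the equation then gives $\partial_{vv}\delta=0$.

Thus each $F'_g-F_g$ is constant. For $g\ge2$ it is also homogeneous of degree $2-2g\neq0$ in $\Omega$, so it vanishes. Theorem 2.4(2) now gives $\Psi_q=\Psi'_{q'}\circ\psi$. ∎

### 5.2 From local to generic

Assume now that $\dim M'\le\dim M$. Define
$$\mathcal R=\{(q,q')\in\mathcal N\times\mathcal N':F_g(q)=F'_g(q')\text{ for all }g\ge g_0\},$$
with its reduced structure. By Theorem 2.4(1) this is Zariski closed. Since $\mathcal N\times\mathcal N'$ is Noetherian, it is cut out by the equations with $g_0\le g\le N$, for some $N$. Let $\mathcal R^\circ\subset\mathcal R$ be the open subset where both projections are étale.

**Proposition 5.2.** *There is a $\mathbb C^*$-invariant Zariski closed subset $B\subsetneq\mathcal N$ such that every $(q,q')\in\mathcal R$ with $q\notin B$ lies in $\mathcal R^\circ$.*

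*Near any point of $\mathcal R^\circ$, the set $\mathcal R$ is the graph of a map $\phi$ as in Proposition 5.1. A non-zero multiple of the resulting $\psi$ maps $H^3(X,\mathbb Q)$ onto $H^3(X',\mathbb Q)$.*

*Proof.* Let $\mathcal R_1$ be an irreducible component of $\mathcal R$ that dominates $\mathcal N$. Let $Y\subset\mathcal N'$ be the closure of its other projection. Let $E\subset\mathbb C(\mathcal R_1)$ be the subfield generated by the functions $F_g=F'_g$, $g\ge g_0$.

By Theorem 1.4(1), $E$ has transcendence degree $\dim\mathcal N$. Also $E\subset\mathbb C(Y)$, and $\dim Y\le\dim\mathcal N'\le\dim\mathcal N$. So $Y=\mathcal N'$, and both $\mathbb C(\mathcal N)$ and $\mathbb C(\mathcal N')$ are algebraic over $E$. Together they generate $\mathbb C(\mathcal R_1)$. Hence both projections of $\mathcal R_1$ are dominant and generically finite, and therefore generically étale.

It follows that no component of $\mathcal R\setminus\mathcal R^\circ$ dominates $\mathcal N$. Let $B$ be the closure of the image of this set. It is $\mathbb C^*$-invariant, because $\mathcal R$ is invariant under simultaneous scaling of $\Omega$ and $\Omega'$.

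The description of $\mathcal R^\circ$ as a graph is clear. Let $C$ be a connected component of $\mathcal R^\circ$. By uniqueness, the local maps $\psi$ glue to an isomorphism between the two local systems pulled back to $C$.

The morphism $C\to M$ is a dominant morphism of smooth varieties, so the image of $\pi_1(C)$ has finite index in $\pi_1(M)$. Since $G=Sp(H)$, the group $\pi_1(C)$ acts irreducibly on $H$. By Schur's lemma,
$$\operatorname{Hom}_{\pi_1(C)}\big(H^3(X,\mathbb Q),H^3(X',\mathbb Q)\big)\otimes\mathbb C=\operatorname{Hom}_{\pi_1(C)}(H,H')=\mathbb C\psi .$$
This proves the last assertion. ∎

*Proof of Theorem 1.1.* Take $N$ and $B$ as above. Let $\Sigma\subset M$ be the set of points for which $(X,\Omega,\overline{F^2})\in B$. This condition does not depend on $\Omega$. The set $\Sigma$ is closed and real analytic, and it is nowhere dense by Lemma 2.3.

Under the hypotheses of the theorem, the two Blanc–Toën splittings give a point of $\mathcal R^\circ$. Propositions 5.1 and 5.2 produce $\psi$, together with a multiple $c\psi$ defined over $\mathbb Q$. The map $c\psi$ multiplies the cup product by $c^2$, which must then be rational. It extends over the Kuranishi spaces, since these are the germs of $\mathbb P(\mathcal L)$ and $\mathbb P(\mathcal L')$. This proves (1). Part (2) is the last assertion of Proposition 5.1. ∎

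**Remark 5.3.** Let $\mathfrak X'$ range over countably many families. We find that for a very general fiber $X$ of $\mathfrak X$, the conclusions of Theorem 1.1 hold for every $X'$ with $h^{2,1}(X')\le h^{2,1}(X)$ whose numbers $F_g$ agree with those of $X$ for all large $g$.

## 6. Examples and Applications

### 6.1 Holomorphic potentials

*Proof of Theorem 1.3.* Since $j$ is a biholomorphism, $\dim M=\dim M'$. Choose $g_0$ so that the potentials agree for $g\ge g_0$. Then
$$\big((x,L),(j(x),L')\big)\in\mathcal R\qquad\text{for all }x\in U .$$
By Lemma 2.3 there is a point $x$ with $(x,L)\notin B$. Near the corresponding point, $\mathcal R$ is the graph of a map $\phi$ as in Proposition 5.1. So near $x$ the map $j$ is the restriction of $\psi$, and $\psi L=L'$.

The equality $\Psi=\Psi'\circ\psi$ and Theorem 2.4(2) identify the germs of the potentials of positive genus, up to a constant in genus one. In genus zero, the homogeneous prepotentials agree in Darboux coordinates corresponding under $\psi$, because the period cones correspond. These identities extend to $U$ by analytic continuation. ∎

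### 6.2 Quintic threefolds

We use two known facts. First, the monodromy of the universal smooth quintic threefold is Zariski dense in the symplectic group [Bea].

Second, Voisin's variational Torelli theorem [Voi] concerns the moduli space of smooth quintics without automorphisms. It states that a biholomorphism between open subsets of this space is the identity if it is covered by an isomorphism of the polarized complex variations of Hodge structure.

*Proof of Corollary 1.2.* The moduli stack of smooth quintics is a smooth, irreducible, separated Deligne–Mumford stack of finite type. It is therefore covered by finitely many families in our sense. By the first fact, none of them is of Shimura type. Apply Proposition 5.2, with $g_0=2$, to each pair of these families. Take $N$ large enough for all pairs.

Let $(q,q')\in\mathcal R^\circ$. Proposition 5.1 gives an isomorphism of Kuranishi spaces covered by an isomorphism of variations. By Voisin's theorem, corresponding fibers are isomorphic over a dense open subset. Since the coarse moduli space is separated, $X\cong X'$. Together with Lemma 2.3, this proves the first assertion.

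Let $J$ be a rational function on the moduli space, pulled back to $\mathcal N$. We have just shown that $J$ is constant on the fibers of $(F_2,\ldots,F_N)$ over a dense open subset of the image. In characteristic zero this implies $J=A(F)/C(F)$ for polynomials $A$ and $C$ with $C(F)\ne0$.

The function $J$ is $\mathbb C^*$-invariant. So the weighted homogeneous components satisfy $A_k(F)=J\,C_k(F)$ for every weight $k$. Choose $k$ with $C_k(F)\ne0$. Then $J=A_k(F)/C_k(F)$ has weight zero. By Lemma 2.3, this identity can be evaluated at the Blanc–Toën splitting of a general quintic. ∎

**Remark 6.1.** The proofs use CEI only through Theorem 2.4 and the homogeneity of the $F_g$. The results therefore hold for every algebraic solution of the anomaly equations with this homogeneity, whatever its holomorphic ambiguities.

## References

[ABK] M. Aganagic, V. Bouchard, A. Klemm, *Topological strings and (almost) modular forms*, Comm. Math. Phys. 277 (2008).

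[AGV] V. Arnold, S. Gusein-Zade, A. Varchenko, *Singularities of differentiable maps I*, Birkhäuser, 1985.

[And] Y. André, *Mumford–Tate groups of mixed Hodge structures and the theorem of the fixed part*, Compositio Math. 82 (1992).

[AT] L. Amorim, J. Tu, *On the Morita invariance of Categorical Enumerative Invariants*, arXiv:2209.02744.

[AYZ] M. Alim, S.-T. Yau, J. Zhou, *Airy equation for the topological string partition function in a scaling limit*, Lett. Math. Phys. 106 (2016).

[BCOV] M. Bershadsky, S. Cecotti, H. Ooguri, C. Vafa, *Kodaira–Spencer theory of gravity and exact results for quantum string amplitudes*, Comm. Math. Phys. 165 (1994).

[Bea] A. Beauville, *Le groupe de monodromie des familles universelles d'hypersurfaces et d'intersections complètes*, Lecture Notes in Math. 1194, Springer, 1986.

[BG] R. Bryant, P. Griffiths, *Some observations on the infinitesimal period relations for regular threefolds with trivial canonical bundle*, in Arithmetic and Geometry II, Birkhäuser, 1983.

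[Buc] J. Buczyński, *Legendrian subvarieties of projective space*, Geom. Dedicata 118 (2006).

[CDT] D. Cox, R. Donagi, L. Tu, *Variational Torelli implies generic Torelli*, Invent. Math. 88 (1987).

[CESV] R. Couso-Santamaría, J. Edelstein, R. Schiappa, M. Vonk, *Resurgent transseries and the holomorphic anomaly*, Ann. Henri Poincaré 17 (2016).

[CFT] A. Căldăraru, B. Fang, J. Tu, *On the limiting behavior of categorical enumerative invariants*, arXiv:2612.30323.

[CFU] C. Chester, B. Friedman, F. Ursell, *An extension of the method of steepest descents*, Proc. Cambridge Philos. Soc. 53 (1957).

[Cos] K. Costello, *The partition function of a topological field theory*, J. Topol. 2 (2009).

[CT] A. Căldăraru, J. Tu, *Effective categorical enumerative invariants*, arXiv:2404.01499.

[FL] R. Friedman, R. Laza, *Semialgebraic horizontal subvarieties of Calabi–Yau type*, Duke Math. J. 162 (2013).

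[GGK] M. Green, P. Griffiths, M. Kerr, *Mumford–Tate groups and domains*, Ann. of Math. Studies 183, Princeton, 2012.

[Lic] W. Lichtenstein, *A system of quadrics describing the orbit of the highest weight vector*, Proc. Amer. Math. Soc. 84 (1982).

[ST] Y. Shen, J. Tu, *B-model Categorical Enumerative Invariants and holomorphic anomaly equations*, arXiv:2606.07960.

[Tu] J. Tu, *Geometry from B-model categorical enumerative invariants*, arXiv:2612.31896.

[Voi] C. Voisin, *A generic Torelli theorem for the quintic threefold*, in New Trends in Algebraic Geometry, London Math. Soc. Lecture Note Ser. 264, 1999.

[Wit] E. Witten, *Quantum background independence in string theory*, arXiv:hep-th/9306122.

[YY] S. Yamaguchi, S.-T. Yau, *Topological string partition functions as polynomials*, J. High Energy Phys. 07 (2004), 047.
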